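# Optimal reduction of density matrices and the entanglement between two bunches of particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong measured the entanglement between two bunches of particles by the entanglement of formation of one special two-qubit reduction. We optimize over all local reductions. For every pure state with Schmidt weights $\lambda_1\ge\lambda_2\ge\cdots$, the largest possible concurrence is exactly $2\sum_k\sqrt{\lambda_{2k-1}\lambda_{2k}}$, which also fixes the largest entanglement of formation. When only one bunch is reduced to a qubit, the largest geometric entanglement is exactly $\sum_k\lambda_{2k}$. Both formulas give sharp upper bounds for mixed states, whatever the remaining particles do.

PACS numbers: 03.65.Ud, 03.67.Mn, 03.67.-a

---

This Letter determines how much entanglement between two bunches of particles can survive when each bunch is replaced by one qubit. For pure states the answer is a closed formula, valid for bunches of any size (Theorem 1). We also solve the problem in which only one bunch is replaced, for the geometric measure of entanglement (Theorem 2). The second result rests on an eigenvalue inequality that we prove by a topological count. Examples follow the proofs.

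For two qubits, the entanglement of formation is a known increasing function of the concurrence $C$ [1]:

$$E_f=\mathcal E(C)\equiv h\Big(\tfrac12+\tfrac12\sqrt{1-C^2}\Big),\tag{1}$$

where $h$ is the binary entropy. Dür used two-qubit marginals to describe pairs of particles inside a multipartite state [2]. Zhong [3] extended this description to bunches by a special reduction, and later derived criteria of partial separability from it [4]. Subsequent work bounded the concurrence of large systems by means of two-qubit submatrices [5]. If the bunches may communicate, the optimal conversion of pure states follows from majorization [6,7]. A reduction, however, uses neither postselection nor communication.

We use the following notation. Let $A$ and $B$ be disjoint bunches, and let $\rho$ be their joint state after the other particles are traced out. All dimensions are finite, and we make them even by adding an unused level if necessary. A *reduction* is a pair of channels $\Lambda_A,\Lambda_B$, each a completely positive trace-preserving map from one bunch to one qubit. Define

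$$C_*(\rho)=\max_{\Lambda_A,\Lambda_B}C\big[(\Lambda_A\otimes\Lambda_B)(\rho)\big].\tag{2}$$

By Eq. (1), the largest $E_f$ of a reduced state is $\mathcal E(C_*)$. Since $C$ is convex, $C_*$ is convex, and shared randomness would not raise the maximum. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\rho_A$, padded with zeros, and put

$$K(\rho_A)=2\sum_k\sqrt{\lambda_{2k-1}\lambda_{2k}},\qquad \varepsilon(\rho_A)=\sum_k\lambda_{2k}\le\tfrac12 .\tag{3}$$

In this language, the reduction of Ref. [3] applies controlled-NOT gates from the first particle of each bunch to the others and then discards the others. Its result depends on the basis. For $(|000\rangle+|110\rangle)_{abc}/\sqrt2$, the matrix $\rho_{(a,bc)}$ of Ref. [3] is separable, although $a$ and $(b,c)$ share a Bell pair.

Two problems therefore arise. The first is to find the best reduction. The closest earlier result is that of Bardyn, Liew, Massar, McKague and Scarani [8]. They proved that the largest *singlet fidelity* of a reduction of a pure state is $(1+K)/2$, reached by pairing consecutive Schmidt vectors as Gisin and Peres had done [9]. The singlet fidelity $f$ of a two-qubit state does not determine its concurrence. The relations $C\le f\le(1+C)/2$ [10] give only

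$$K\le C_*\le(1+K)/2 .$$

We close this gap by proving that no reduction exceeds $K$. The second problem is to find how much survives when $A$ alone is reduced and $B$ is kept whole. To our knowledge neither problem has been solved before.

We begin with the simplest case, a single qubit $a$ against a bunch such as $(b,c)$. We need a variational form of the concurrence due to Verstraete, Dehaene and De Moor [11] (see also [12]). With $S$ the swap of two qubits, it reads

$$C(\sigma)=\max\Big\{0,\ \sup_{\det F=1}\big(-\mathrm{tr}\,[S(F\otimes1)\sigma(F\otimes1)^\dagger]\big)\Big\}.\tag{4}$$

We recall the derivation, writing $D(\sigma)$ for the right side. The concurrence is the minimum of $\sum_j2|\det\phi_j|$ over decompositions $\sigma=\sum_j|\phi_j\rangle\langle\phi_j|$, where each vector is read as a $2\times2$ matrix. For any vector $\phi$,

$$-\langle\phi|S|\phi\rangle\le2|\phi_{01}\phi_{10}|-2|\phi_{00}\phi_{11}|\le2|\det\phi| .$$

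Since $F\otimes1$ preserves $\det\phi$, we get $D\le C$.

Conversely, a full-rank $\sigma$ is brought to an unnormalized Bell-diagonal form $\sigma'$ by some $F_1\otimes F_2$ with $\det F_1=\det F_2=1$ [11]. We may place the largest weight on the singlet, and then $C(\sigma)=C(\sigma')=\max\{0,-\mathrm{tr}\,S\sigma'\}$. For $F=F_2^\dagger F_1$ one has

$$(F_1\otimes F_2)^\dagger S(F_1\otimes F_2)=(F\otimes1)^\dagger S(F\otimes1),$$

so $D=C$ at full rank. For general $\sigma$, put $\sigma_\delta=(1-\delta)\sigma+\delta\,1/4$. Convexity of $D$ gives $(1-\delta)D(\sigma)\ge D(\sigma_\delta)=C(\sigma_\delta)$, and $\delta\to0$ completes the derivation.

Now $-S=2|\Psi^-\rangle\langle\Psi^-|-1$, where $\Psi^-$ is the singlet. König, Renner and Schaffner [13] proved that every positive operator $\omega$ on $\mathbb C^2\otimes\mathcal H_B$ satisfies

$$\max_{\Lambda_B}2\langle\Psi^-|(\mathrm{id}\otimes\Lambda_B)(\omega)|\Psi^-\rangle=\min\{\mathrm{tr}\,Y:\ 1\otimes Y\ge\omega\}.$$

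A channel on the qubit $a$ cannot increase $C$, so we take $\Lambda_A=\mathrm{id}$. Inserting $\omega=(F\otimes1)\rho(F\otimes1)^\dagger$ and $G=F^\dagger F$ gives, for every mixed state of one qubit and one bunch,

$$C_*(\rho)=\max\Big\{0,\ \sup_{G>0,\ \det G=1}\big[\min\{\mathrm{tr}\,Y:\ G^{-1}\otimes Y\ge\rho\}-\mathrm{tr}\,G\rho_a\big]\Big\}.\tag{5}$$

In this case the known tools suffice. The optimized version of $\rho_{(a,bc)}$ is given by a three-parameter family of semidefinite programs.

When both bunches are large, two channels must be chosen together and this argument no longer applies. We first rewrite Eq. (4). Let $F$ have singular values $\sqrt t$ and $1/\sqrt t$. By its singular value decomposition, $(F\otimes1)^\dagger S(F\otimes1)$ equals

$$t|01\rangle\langle01|+t^{-1}|10\rangle\langle10|-|00\rangle\langle11|-|11\rangle\langle00|$$

in suitable orthonormal bases of the two qubits. Every pair of bases and every $t>0$ arise in this way. Optimizing over $t$ and a phase yields

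$$C(\sigma)=\max\Big\{0,\ \max_{\text{local bases}}2\big(|\sigma_{00,11}|-\sqrt{\sigma_{01,01}\,\sigma_{10,10}}\big)\Big\}.\tag{6}$$

Let $|\psi\rangle=\sum_i\sqrt{\lambda_i}\,|i\rangle_A|i\rangle_B$, and let $\sigma$ be any reduction of it with $C(\sigma)>0$. Fix qubit bases that attain the maximum in Eq. (6). Each channel is an isometry into $\mathbb C^2\otimes\mathbb C^n$ followed by a trace over the ancilla $\mathbb C^n$, and we may use the same $n$ on both sides. After the isometries, the coefficient matrix of the state is

$$M=\begin{pmatrix}M_{00}&M_{01}\\M_{10}&M_{11}\end{pmatrix},\qquad \sigma_{ij,kl}=\mathrm{tr}\,(M_{kl}^\dagger M_{ij}).\tag{7}$$

The $n\times n$ blocks are labelled by the values of the two qubits. The singular values of $M$ are the numbers $\sqrt{\lambda_i}$.

The bases of the two ancillas are still free. Changing them sends every block to $UM_{ij}U'$, with the same unitaries $U,U'$, and affects neither $\sigma$ nor the singular values. We use this freedom to make $M_{00}$ real, by its singular value decomposition. Then

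$$|\sigma_{00,11}|=|\mathrm{tr}\,M_{00}^TM_{11}|,\qquad \sqrt{\sigma_{01,01}\,\sigma_{10,10}}\ge|\mathrm{tr}\,M_{01}^TM_{10}|,\tag{8}$$

where the second relation is the Cauchy–Schwarz inequality. The purpose of this step is to replace the Hermitian products in Eq. (7) by bilinear ones.

Define the $2n\times2n$ unitary $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Block multiplication gives

$$JMJ^T=\begin{pmatrix}M_{11}&-M_{10}\\-M_{01}&M_{00}\end{pmatrix},$$

and hence

$$\mathrm{tr}\,(M^TJMJ^T)=2\,\mathrm{tr}\,M_{00}^TM_{11}-2\,\mathrm{tr}\,M_{01}^TM_{10}.\tag{9}$$

The modulus of this expression is one of Uhlmann's $\Theta$-concurrences [14], with the conjugation here adapted to the state and to the reduction. Put $\Gamma=M^TJM$. Equations (6), (8) and (9) give

$$C(\sigma)\le|\mathrm{tr}\,\Gamma J^T|\le\|\Gamma\|_1 .\tag{10}$$

The matrix $\Gamma$ is antisymmetric, so its singular values come in equal pairs [15], say $\gamma_1,\gamma_1,\gamma_2,\gamma_2,\dots$ in decreasing order. Horn's inequality for ordered singular values states that $\prod_{i\le r}s_i(PQ)\le\prod_{i\le r}s_i(P)s_i(Q)$ [16]. Taking $P=M^T$, $Q=JM$ and $r=2m$, we obtain

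$$\prod_{k\le m}\gamma_k\le\prod_{k\le m}\sqrt{\lambda_{2k-1}\lambda_{2k}},\qquad m=1,\dots,n.\tag{11}$$

For decreasing nonnegative sequences, domination of all partial products implies domination of the sums [16]. Thus $\|\Gamma\|_1=2\sum_k\gamma_k\le K$, and so $C(\sigma)\le K$.

To attain this value, use the pairing of Refs. [8,9] on both sides. Its Kraus operators, in the Schmidt bases, are

$$L_k=|0\rangle\langle2k-1|+|1\rangle\langle2k| .\tag{12}$$

The output has $\sigma_{00,11}=K/2$ and $\sigma_{01,01}=\sigma_{10,10}=0$, so Eq. (6) gives $C\ge K$. We have proved the following.

**Theorem 1. For every pure state of two bunches, the largest concurrence and the largest entanglement of formation over all reductions are**

$$C_*=K=2\sum_k\sqrt{\lambda_{2k-1}\lambda_{2k}},\qquad \max E_f=h\Big(\tfrac12+\tfrac12\sqrt{1-K^2}\Big).\tag{13}$$

**Both are attained by the reduction (12).**

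In particular, $C_*>0$ for every entangled pure state. Moreover,

$$1-K=\sum_k\big(\sqrt{\lambda_{2k-1}}-\sqrt{\lambda_{2k}}\big)^2\le\Big[\sum_k\big(\sqrt{\lambda_{2k-1}}-\sqrt{\lambda_{2k}}\big)\Big]^2\le\lambda_1.\tag{14}$$

We next restore the remaining particles, so that $\rho$ is mixed. Let $R$ purify $\rho$. Discarding $R$ and then applying $\Lambda_B$ is a channel on $BR$, so Theorem 1 applies to the cut $A|BR$. It applies equally to $AR|B$. **Every state of two bunches therefore satisfies**

$$C_*(\rho)\le\min\{K(\rho_A),K(\rho_B)\}.\tag{15}$$

Pure states show that no smaller function of $\rho_A$ can replace $K(\rho_A)$.

The theorem also gives exact values for some mixed states. Consider $\sum_i\sqrt{\lambda_i}\,|i\rangle_A|i\rangle_B|r_i\rangle$, where the unit vectors $r_i$ describe the remaining particles and $\langle r_i|r_j\rangle=p\in[0,1]$ for $i\ne j$. Then

$$\rho=p|\psi\rangle\langle\psi|+(1-p)\sum_i\lambda_i|ii\rangle\langle ii| .$$

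Convexity gives $C_*\le pK$, and the reduction (12) attains this value. Hence $C_*=pK$.

We turn to the second problem. Only $A$ is reduced, and the result is a qubit–bunch state $\tau=(\Lambda_A\otimes\mathrm{id})(\rho)$. Equation (1) is no longer available. Besides $E_f$ we use the geometric measure $E_g$ [17]. For such a state, $E_g$ is the minimum, over pure-state decompositions, of the average of the smaller Schmidt weight. To bound it we must find a good measurement of the discarded ancilla, and for this we prove a geometric statement.

*Let $Q_1\subset Q_2\subset\dots\subset Q_{2n}=\mathbb C^2\otimes\mathbb C^n$ be any chain of subspaces with $\dim Q_j=j$. Then there are an orthonormal basis $e_1,\dots,e_n$ of $\mathbb C^n$ and unit vectors $u_1,\dots,u_n\in\mathbb C^2$ such that $V=\mathrm{span}\{u_k\otimes e_k\}$ satisfies*

$$\dim(V\cap Q_{2k-1})\ge k,\qquad k=1,\dots,n.\tag{16}$$

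Conditions of this type define Schubert varieties. Their use in eigenvalue inequalities goes back to Hersch and Zwahlen; see Ref. [18] for applications to partial traces. Here we count, modulo 2, their intersections with a real manifold of product bases.

First fix a reference chain. Choose an orthonormal basis $e_k^0$ of $\mathbb C^n$ and pairwise nonparallel unit vectors $\xi_k\in\mathbb C^2$. Let $\eta_k$ be a unit vector orthogonal to $\xi_k$, and set

$$v_k=\xi_k\otimes e_k^0,\qquad w_k=\eta_k\otimes e_k^0 .$$

Let $Q_j^0$ be spanned by the first $j$ vectors of the list $v_1,w_1,v_2,w_2,\dots$. We use three compact smooth manifolds without boundary.

(i) $\mathrm{Gr}$ is the Grassmannian of $n$-dimensional subspaces of $\mathbb C^{2n}$. Its real dimension is $2n^2$.

(ii) $X$ is the set of *unordered* $n$-tuples of pairs of lines $(\mathbb Cu_k,\mathbb Ce_k)$, with the $e_k$ mutually orthogonal. It is the quotient of $(\mathbb{CP}^1)^n\times U(n)/U(1)^n$ by the free action of the permutation group, so its real dimension is $n(n+1)$. The smooth map $\alpha:X\to\mathrm{Gr}$ sends a tuple to $\mathrm{span}\{u_k\otimes e_k\}$.

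(iii) $Z$ is the set of chains $V_1\subset\dots\subset V_n$ with $\dim V_k=k$ and $V_k\subset Q^0_{2k-1}$. Given $V_{k-1}$, choosing $V_k$ means choosing a line in the $k$-dimensional space $Q^0_{2k-1}/V_{k-1}$. Thus $Z$ is a tower of projective bundles, of real dimension $n(n-1)$. The smooth map $\beta:Z\to\mathrm{Gr}$ sends a chain to $V_n$.

For $U\in U(2n)$ consider the map

$$\Phi_U:X\times Z\to\mathrm{Gr}\times\mathrm{Gr},\qquad (x,z)\mapsto\big(\alpha(x),\,U\beta(z)\big).\tag{17}$$

The dimension of $X\times Z$ is $2n^2$, which equals the codimension of the diagonal. The mod 2 intersection number of $\Phi_U$ with the diagonal is therefore defined. This number is invariant under homotopy, counts the intersection points modulo 2 when they are transversal, and vanishes when there are none [19]. Since $U(2n)$ is connected, it does not depend on $U$. We compute it at $U=1$.

Suppose $\alpha(x)=\beta(z)=V$, and let $\Pi$ project onto $V$. Since $V$ lies in the image of $\alpha$, the partial trace of $\Pi$ over the qubit is the identity. Hence

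$$\langle v_k|\Pi|v_k\rangle+\langle w_k|\Pi|w_k\rangle=1\quad\text{for every }k.\tag{18}$$

Assume inductively that $v_1,\dots,v_{k-1}\in V$. By Eq. (18), the vectors $w_1,\dots,w_{k-1}$ are orthogonal to $V$. The space $V_k\subset V\cap Q^0_{2k-1}$ then lies in $\mathrm{span}\{v_1,\dots,v_k\}$, and equals it by dimension. So $z$ is unique and $V=\mathrm{span}\{v_1,\dots,v_n\}$.

Because the $\xi_k$ are pairwise nonparallel, the only product vectors in this $V$ are multiples of the individual $v_k$. So $x$ is also unique, and there is exactly one intersection point.

It remains to check transversality, which means that the images of $d\alpha$ and $d\beta$ together span the tangent space of $\mathrm{Gr}$ at $V$. That space has complex coordinates $T_{lk}=\langle w_l|\delta v_k\rangle$.

Moving each $v_k$ by a combination of $w_1,\dots,w_{k-1}$ keeps the chain in $Z$. Hence the image of $d\beta$ contains every $T$ supported on $l<k$. In $X$, take $\delta\xi_k=t_k\eta_k$ and $\delta e^0_k=\sum_l\Omega_{lk}e^0_l$, with $\Omega$ anti-Hermitian. This gives

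$$T_{kk}=t_k,\qquad T_{lk}=\Omega_{lk}\langle\eta_l|\xi_k\rangle\quad(l\ne k).\tag{19}$$

The $t_k$, and the $\Omega_{lk}$ with $l>k$, are arbitrary complex numbers, and $\langle\eta_l|\xi_k\rangle\ne0$ for $l\ne k$. The entries with $l\ge k$ can therefore be prescribed freely, and $d\beta$ corrects the others. The intersection is transversal.

The intersection number is thus 1, so every $\Phi_U$ meets the diagonal. Choose $U$ with $UQ^0_j=Q_j$ for all $j$. At an intersection point, $V=\alpha(x)$ contains the $k$-dimensional space $UV_k\subset Q_{2k-1}$. This proves Eq. (16).

Now let $H$ be a Hermitian operator on $\mathbb C^2\otimes\mathbb C^n$ with eigenvalues $\mu_1\ge\dots\ge\mu_{2n}$. Let $Q_j$ be spanned by its first $j$ eigenvectors. By Eq. (16), we can choose successively an orthonormal basis $z_1,\dots,z_n$ of $V$ with $z_k\in Q_{2k-1}$. Then $\langle z_k|H|z_k\rangle\ge\mu_{2k-1}$, so the trace of $H$ over $V^\perp$ is at most $\sum_k\mu_{2k}$. The vectors $u_k^\perp\otimes e_k$ form an orthonormal basis of $V^\perp$, and we obtain the following.

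**Lemma. For every Hermitian $H$ on $\mathbb C^2\otimes\mathbb C^n$, there is an orthonormal basis $e_k$ of $\mathbb C^n$ such that the $2\times2$ blocks $H_k=\langle e_k|H|e_k\rangle$ satisfy**

$$\sum_{k=1}^n\lambda_{\min}(H_k)\le\mu_2+\mu_4+\dots+\mu_{2n}.\tag{20}$$

The Lemma contains two known results. When $H$ is the difference of two orthogonal pure states, it gives their local distinguishability on $\mathbb C^2\otimes\mathbb C^n$, found by Walgate, Short, Hardy and Vedral [20]. When $H$ is an entanglement witness, every $H_k$ is positive semidefinite, so $\mu_2+\mu_4+\dots+\mu_{2n}\ge0$. Johnston and Patterson proved this inequality for $n=2$ [21].

To apply the Lemma, first let $\rho$ be pure. Let $W:\mathcal H_A\to\mathbb C^2\otimes\mathbb C^n$ be an isometry realizing $\Lambda_A$, and take $H=W\rho_AW^\dagger$, whose eigenvalues are the $\lambda_i$. Measuring the ancilla in the basis $e_k$ decomposes $\tau$ into pure states. Their probabilities are $p_k=\mathrm{tr}\,H_k$, and their smaller Schmidt weights are $x_k=\lambda_{\min}(H_k)/p_k$ (we omit outcomes with $p_k=0$). The function $h$ is concave and increasing on $[0,\frac12]$, so Eq. (20) gives

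$$E_g(\tau)\le\sum_kp_kx_k\le\varepsilon,\qquad E_f(\tau)\le\sum_kp_kh(x_k)\le h(\varepsilon).\tag{21}$$

For mixed $\rho$, apply this to a purification across $A|BR$ and discard $R$. This increases neither measure.

For equality, let $\rho$ be pure and reduce $A$ by Eq. (12). Every vector in the range of $\tau$ has the form

$$\sum_kt_k\big(\sqrt{\lambda_{2k-1}}\,|0\rangle|2k-1\rangle+\sqrt{\lambda_{2k}}\,|1\rangle|2k\rangle\big).$$

Its qubit marginal is diagonal, and the smaller entry belongs to $|1\rangle$. In every decomposition, the average smaller Schmidt weight is therefore $\langle1|\mathrm{tr}_B\tau|1\rangle=\varepsilon$. This completes the proof of the second result.

**Theorem 2. For every state of two bunches and every channel that reduces $A$ to a qubit,**

$$E_g(\tau)\le\varepsilon(\rho_A),\qquad E_f(\tau)\le h\big(\varepsilon(\rho_A)\big).\tag{22}$$

**For every pure state, the maximum of $E_g(\tau)$ over these channels is exactly $\sum_k\lambda_{2k}$.**

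The same decomposition limits how one bunch can share entanglement with several others. Reduce disjoint bunches $A,B_1,\dots,B_m$ to qubits $a,b_1,\dots,b_m$ by any channels. Every multiqubit state $\sigma$ obeys $\sum_jC(\sigma_{ab_j})^2\le4\det\sigma_a$ [22]. Purify the whole system, and apply this inequality to the reduction of each member of the decomposition in Eq. (21). Since $C^2$ is convex, and $x(1-x)$ is concave and increasing on $[0,\frac12]$,

$$\sum_jC(\sigma_{ab_j})^2\le\sum_kp_k\,4x_k(1-x_k)\le4\varepsilon(1-\varepsilon).\tag{23}$$

The right side depends only on the spectrum of the unreduced bunch $A$.

As a first example, split all the particles of a GHZ state into two bunches. Equation (13) gives $C_*=1$, in agreement with Ref. [3]. Now take the four-qubit W state with bunches $(1,2)$ and $(3,4)$. Its Schmidt weights are $(\frac12,\frac12)$, so again $C_*=1$. The reduction of Ref. [3] gives zero here, because fixing the parities of the two bunches leaves a product state.

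This difference is typical. Draw an $N$-qubit pure state from the unitarily invariant measure and split it into equal halves. The mean purity of a $d$-dimensional subsystem with a $d'$-dimensional complement is $(d+d')/(dd'+1)$ [23]. The reduction of Ref. [3] is a fixed unitary followed by a partial trace, so the mean of $\mathrm{tr}\,\sigma^2-\frac14$ is $15/[4(2^N+1)]$. An entangled two-qubit state has $\mathrm{tr}\,\sigma^2>\frac13$ [24]. By Markov's inequality, that reduction is entangled with probability at most $45/(2^N+1)$. In contrast, Eq. (14) and $\lambda_1\le(\mathrm{tr}\,\rho_A^2)^{1/2}$ show that the mean of $C_*$ is at least $1-\sqrt2\,2^{-N/4}$.

The next example shows that the bound on $E_f$ in Eq. (22) is attained for every value of $\varepsilon$. Let the Schmidt weights be $x,y,y,y$ in some order, with $x+3y=1$. Map the four Schmidt vectors of $A$ to the Bell basis of two qubits, and discard one qubit. For every unit vector $e$, the block $\langle e|H|e\rangle$ has eigenvalues $y$ and $(x+y)/2$. Every unit vector in the range of $\tau$ thus has Schmidt weights $2y$ and $x+y$, the smaller of which is $\varepsilon$. Hence $E_f(\tau)=h(\varepsilon)$.

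The case $x=0$ is a maximally entangled pair of qutrits, whose entanglement is $\log_23\approx1.585$. The best reduction of one side retains exactly $E_f=h(1/3)\approx0.918$. The best reduction of both sides retains exactly $E_f=\mathcal E(2/3)\approx0.550$.

Finally, Theorem 1 extends to infinite Schmidt rank. Normalized truncations of $\psi$ converge to $\psi$, and both $K$ and the output concurrence converge along them. The two-mode squeezed vacuum has $\lambda_i=(1-q^2)q^{2(i-1)}$ with $q=\tanh r$, so

$$C_*=\frac{2q}{1+q^2}=\tanh2r .$$

Here the reduction (12) is the pseudospin map of Ref. [25]. No deterministic local interaction without communication can transfer more entanglement of formation from this state to two qubits.

In summary, for every pure state the best two-qubit description of two bunches has concurrence $K$, and the best one-sided description has geometric entanglement $\varepsilon$. The same quantities bound every mixed state through Eqs. (15), (22) and (23). Two questions remain open: a closed form of $C_*$ for general mixed states, and the exact one-sided maximum of $E_f$ for a general Schmidt spectrum.

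---

[1] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[2] W. Dür, Phys. Rev. A **63**, 020303(R) (2001).

[3] Z.-Z. Zhong, arXiv:quant-ph/0307215.

[4] Z.-Z. Zhong, arXiv:quant-ph/0403173; arXiv:quant-ph/0409182.

[5] Y.-C. Ou, H. Fan and S.-M. Fei, Phys. Rev. A **78**, 012311 (2008).

[6] M. A. Nielsen, Phys. Rev. Lett. **83**, 436 (1999); D. Jonathan and M. B. Plenio, *ibid.* **83**, 1455 (1999).

[7] P.-T. Fong, R. Tullu and H.-K. Lau, arXiv:2603.12682.

[8] C.-E. Bardyn, T. C. H. Liew, S. Massar, M. McKague and V. Scarani, Phys. Rev. A **80**, 062327 (2009), arXiv:0907.2170, Appendices A and B.

[9] N. Gisin and A. Peres, Phys. Lett. A **162**, 15 (1992).

[10] F. Verstraete and H. Verschelde, Phys. Rev. A **66**, 022307 (2002).

[11] F. Verstraete, J. Dehaene and B. De Moor, Phys. Rev. A **64**, 010101(R) (2001); **65**, 032308 (2002).

[12] F. G. S. L. Brandão, Phys. Rev. A **72**, 022310 (2005).

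[13] R. König, R. Renner and C. Schaffner, IEEE Trans. Inf. Theory **55**, 4337 (2009).

[14] A. Uhlmann, Phys. Rev. A **62**, 032307 (2000).

[15] D. C. Youla, Canad. J. Math. **13**, 694 (1961).

[16] R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis* (Cambridge University Press, 1991), Sec. 3.3.

[17] T.-C. Wei and P. M. Goldbart, Phys. Rev. A **68**, 042307 (2003).

[18] S. Daftuar and P. Hayden, Ann. Phys. **315**, 80 (2005).

[19] V. Guillemin and A. Pollack, *Differential Topology* (Prentice-Hall, 1974), Ch. 2, Sec. 4.

[20] J. Walgate, A. J. Short, L. Hardy and V. Vedral, Phys. Rev. Lett. **85**, 4972 (2000).

[21] N. Johnston and E. Patterson, Linear Algebra Appl. **550**, 1 (2018), arXiv:1708.05901.

[22] V. Coffman, J. Kundu and W. K. Wootters, Phys. Rev. A **61**, 052306 (2000); T. J. Osborne and F. Verstraete, Phys. Rev. Lett. **96**, 220503 (2006).

[23] E. Lubkin, J. Math. Phys. **19**, 1028 (1978).

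[24] K. Życzkowski, P. Horodecki, A. Sanpera and M. Lewenstein, Phys. Rev. A **58**, 883 (1998).

[25] Z.-B. Chen, J.-W. Pan, G. Hou and Y.-D. Zhang, Phys. Rev. Lett. **88**, 040406 (2002).
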